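\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[T1]{fontenc}

\newcommand{\prodg}{\rightsquigarrow}
\newcommand{\prodh}{\lightning}
\newcommand{\h}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\SP}{\#\mathsf{P}}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$}

\title{The pairing of double posets and the Littlewood--Richardson coefficients modulo an integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

ABSTRACT. We determine the complexity of the Hopf pairing of double posets in every positive characteristic.
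Fix $M\geq 2$. We prove that every function of the class $\SP$ is congruent modulo $M$, after a polynomial time
change of the input, to a single value of the pairing on posets ``without N''. The same holds for numbers of
contingency tables, Kostka numbers and Littlewood--Richardson coefficients, all integers being written in unary.
In particular, deciding whether a Littlewood--Richardson coefficient is odd is $\oplus\mathsf{P}$-complete.
The proof rests on an exact identity: the number of solutions of a packing problem is, up to a known sign,
the value at $0$ of a polynomial which counts contingency tables along a line.\\

AMS CLASSIFICATION. 16T30, 05E10, 06A11, 68Q17.

\tableofcontents

\section*{Introduction}

Malvenuto and Reutenauer introduced double posets in \cite{MR} as a setting for Zelevinsky's pictures \cite{Zel}.
Counting pictures gives a Hopf pairing $\langle-,-\rangle$. It extends the scalar product of skew Schur functions,
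so its values include the Littlewood--Richardson coefficients, the Kostka numbers and the numbers of contingency tables.
Foissy \cite{Foissy} studied this pairing over an arbitrary field. He proved that it is non-degenerate in every characteristic
on the Hopf algebras of plane posets and of WN posets (``without N''). On WN posets it is the matrix of an isomorphism between
two models of the free $2$-$As$ algebra on one generator.

These results describe the pairing by counting. We ask whether it can be computed more efficiently in some characteristic.
This does happen for other hard counting problems: the permanent is $\SP$-complete, but it is computable in polynomial time
modulo any fixed power of $2$ \cite{Valiant}. There is also a reason to hope for it here, since the vanishing of a
Littlewood--Richardson coefficient can be decided in polynomial time \cite{KT,MNS}. We show that no modulus helps (theorem \ref{main}).\\

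{\bf Theorem.} \emph{Let $M\geq 2$ and $f\in\SP$. From a word $w$, one can compute in polynomial time two WN posets $P,Q$,
margins $r,c$, and partitions $\lambda,\mu,\nu$, all integers being written in unary, such that
$$f(w)\equiv \langle P,Q\rangle\equiv T(r,c)\equiv c^\nu_{\lambda,\mu}\pmod M.$$
Here $T(r,c)$ is the number of contingency tables with margins $r$ and $c$. The same holds for Kostka numbers of rectangular shape.}\\

The unary encoding is the natural one for double posets, as it amounts to listing their elements.
With binary input, $\SP$-hardness was proved for contingency tables by Dyer, Kannan and Mount \cite{DKM},
and for Kostka and Littlewood--Richardson numbers by Narayanan \cite{Nar}. These proofs use exponentially large margins.
Pak and Panova conjectured that the exact values remain $\SP$-hard in unary, see \cite[conjecture 5.14]{Panova} and \cite{GIP}.
The recent preprint \cite{Sandwich} is devoted to the $\SP$-hardness of Schubert coefficients, and \cite{Forests} uses unary
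hardness of contingency tables and Littlewood--Richardson coefficients under Turing reductions.
We claim no novelty for the hardness of the exact values. As the permanent shows, it implies nothing about a fixed modulus.
The contribution of this text is hardness for each fixed modulus, with a single evaluation.
To our knowledge, this was not known for any modulus and any of the four families.

The main step is an identity over $\Z$ (theorem \ref{identity}). To a problem of packing $3m$ integers into $m$ boxes, we attach margins
$r(N),c(N)$ which are affine in $N$. The number of tables is eventually a polynomial in $N$, and we show that its value at $N=0$ is
$(-1)^{m-1}$ times the number of packings. The tables have $m$ rows, one column for each integer, and $m-1$ further columns
with sums $N-1,\ldots,N-m+1$. At $N=0$ these sums become negative, and the further columns cancel everything except the exact packings.
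A large value of $N$ which is divisible enough then gives the same result modulo $M$.

Several tools come from earlier work. Lemma \ref{tree} is a multiplicative form of an identity of Greene \cite{Greene}.
Proposition \ref{dilation} is in the spirit of Brion's formula \cite{Brion} and of the residue formulas of Baldoni and Vergne
for flow polytopes \cite{BV}. The encoding of graphs by packings follows the method of Garey and Johnson \cite{GJ};
packings were used for characters of symmetric groups in \cite{IPP}. We prove the precise forms that we need.\\

The first section recalls the pairing and relates it to tables and tableaux. The second one expresses any function of $\SP$
as a number of packings. The third one gives a formula for constant terms of dilated rational functions, which is applied
to contingency tables in the fourth. The fifth section passes from tables to WN posets, and the last one contains the main theorem.\\

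{\bf Notations.} \begin{enumerate}
\item We put $[m]=\{1,\ldots,m\}$. For $u\in\Z^m$, we put $x^u=x_1^{u_1}\cdots x_m^{u_m}$ and $\|u\|=\sum|u_i|$.
\item We denote by $h_v$ the complete symmetric polynomial of degree $v$, with $h_v=0$ if $v<0$.
\item In all computational problems, integers are written in unary and double posets are given by their two relations.
\end{enumerate}

\section{Pictures and counting problems}

We refer to \cite{Stanley} for symmetric functions and to \cite{AB} for complexity classes.

\subsection{The pairing}

A \emph{double poset} is a finite set with two partial orders $\leq_1$ and $\leq_2$. We use the two products of \cite{Foissy}.
Both $P\prodg Q$ and $P\prodh Q$ are disjoint unions of $P$ and $Q$. In the first one we add the relations $x\leq_2 y$,
and in the second one the relations $x\leq_1 y$, for all $x\in P$, $y\in Q$.

A double poset is \emph{plane} if any two distinct elements are comparable for exactly one of the two orders.
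The \emph{WN posets} are those obtained from the one-element poset $\bullet$ by the two products
(this is equivalent to their definition by forbidden subposets, see \cite[section 2]{Foissy}). They are plane.
The \emph{ladder} $\Lambda_k$ is the $k$-th power of $\bullet$ for $\prodh$, with $\Lambda_0=\emptyset$.

\begin{defi}\textnormal{\cite{MR}
A \emph{picture} from $P$ to $Q$ is a bijection $\sigma:P\longrightarrow Q$ such that both $\sigma$ and $\sigma^{-1}$ are increasing
from $\leq_1$ to $\leq_2$. The number of pictures is denoted by $\langle P,Q\rangle$.
}\end{defi}

For $r=(r_1,\ldots,r_m)$ and $c=(c_1,\ldots,c_n)$ with positive entries and the same sum, let $T(r,c)$ be the number of $m\times n$ matrices
of non-negative integers with row sums $r$ and column sums $c$. It is the coefficient of $x^r$ in $\prod_j h_{c_j}(x_1,\ldots,x_m)$.
The following facts are classical.

\begin{prop}\label{classical} \begin{enumerate}
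\item Let $C_k$ be the double poset with $k$ elements whose two orders are the same total order. Then
$T(r,c)=\langle C_{r_1}\prodg\cdots\prodg C_{r_m},C_{c_1}\prodg\cdots\prodg C_{c_n}\rangle$.
\item Let $S=\sum r_i$, $\lambda=(S^m)$ and $\kappa=(c_1,\ldots,c_n,S-r_1,\ldots,S-r_m)$. Then $T(r,c)$ is the Kostka number $K_{\lambda,\kappa}$.
\item Let $\nu/\mu$ be a skew shape made of rows of lengths $\kappa_1,\kappa_2,\ldots$, no two of which meet the same column.
Then $T(r,c)=c^\nu_{\lambda,\mu}$.
\end{enumerate}\end{prop}

\begin{proof} 1. The second order of both products is total. So a picture is a bijection $\sigma$ which is increasing on each $C_{r_i}$,
with an inverse increasing on each $C_{c_j}$. It is determined by the matrix of the numbers $Card(\sigma(C_{r_i})\cap C_{c_j})$,
and each matrix with these margins occurs.

2. In a tableau of shape $\lambda$ and content $\kappa$, the entries $\leq n$ fill a partition $\eta$ of $S$ with at most $m$ parts.
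In $m$ variables, $s_{\lambda/\eta}(x)=(x_1\cdots x_m)^Ss_\eta(x^{-1})$. Hence $K_{\lambda,\kappa}=\sum_\eta K_{\eta,c}K_{\eta,r}=T(r,c)$.

3. We have $s_{\nu/\mu}=h_\kappa$, and the coefficient of $s_\lambda$ in $h_\kappa$ is $K_{\lambda,\kappa}$. \end{proof}

\subsection{Universality modulo $M$}

\begin{defi}\textnormal{
An integer-valued function $g$ is \emph{universal modulo $M$} if, for any $f\in\SP$, there is a map $R$, computable in polynomial time,
such that $g(R(w))\equiv f(w)\pmod M$ for all $w$.
}\end{defi}

\begin{lemma}\label{binom}
Let $M\geq 2$ and $d\geq 1$. We put $N(M,d)=M\prod p^{\lfloor \log_p d\rfloor}$, the product being over the prime divisors of $M$.
Then $N=N(M,d)$ is greater than $d$, and $M$ divides $\binom{N}{j}$ for $1\leq j\leq d$.
Consequently, $q(N)\equiv q(0)\pmod M$ for any integer-valued polynomial $q$ of degree $\leq d$.
\end{lemma}

\begin{proof} If $p$ divides $M$, then $N\geq p^{1+\lfloor\log_p d\rfloor}>d$. As $j\binom{N}{j}=N\binom{N-1}{j-1}$, the $p$-adic valuation
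of $\binom{N}{j}$ is at least $v_p(N)-v_p(j)\geq v_p(M)$. Finally, $q(N)$ is an integer combination of $\binom{N}{0},\ldots,\binom{N}{d}$,
in which the first coefficient is $q(0)$. \end{proof}\\

{\bf Remark.} For fixed $M$, the number $N(M,d)$ is bounded by a polynomial in $d$. If $M$ is a prime power, then $N(M,d)\leq Md$.

\section{Packings}

\begin{defi}\textnormal{
A \emph{packing problem} of rank $m$ is a pair $\alpha=(\alpha_1,\ldots,\alpha_{3m})$, $\beta=(\beta_1,\ldots,\beta_m)$ of families of
non-negative integers with the same sum. A \emph{packing} is a map $f:[3m]\longrightarrow[m]$ such that, for all $i\in[m]$,
$$Card(f^{-1}(i))=3,\hspace{1cm}\sum_{f(j)=i}\alpha_j=\beta_i.$$
The number of packings is denoted by $Z(\alpha,\beta)$.
}\end{defi}

We need a reduction which preserves the number of solutions exactly, since a multiplicative factor could vanish modulo $M$.

\begin{prop}\label{packing}
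Let $f\in\SP$. From $w$, one can compute in polynomial time a packing problem of odd rank $m\geq 3$, written in unary, such that $Z(\alpha,\beta)=f(w)$.
\end{prop}

\begin{proof} By the Cook--Levin construction, $f(w)$ is the number of inputs accepted by a Boolean circuit with gates AND and NOT,
which is computable in polynomial time from $w$.\\

\emph{First step: clauses.} Call \emph{clause} a triple of literals, repetitions being allowed. It is satisfied if exactly one of its three
entries is true. We represent each wire of the circuit by a literal. For a gate AND with inputs $x,y$, we take new variables $z,a,b,c$ and the clauses
$$(z,a,\overline{x}),\hspace{1cm}(z,b,\overline{y}),\hspace{1cm}(x,b,c).$$
If $x=1$, they force $b=c=0$, $z=y$ and $a=\overline{y}$. If $x=0$, they force $z=a=0$, $b=y$ and $c=\overline{y}$.
So they always have a unique solution, and $z$ is the output of the gate. With one more variable $u$, we add the clause $(o,u,u)$ for the output $o$
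of the circuit, and the clause $(x,\overline{x},u)$ for each input $x$. The resulting system has $f(w)$ solutions, and every variable occurs in it.\\

\emph{Second step: orientations.} We build a cubic multigraph without loops. Each edge $e$ has a weight $d_e\in\{1,2\}$, and each vertex $v$ has a target $t_v\in\{1,2\}$.
\begin{itemize}
\item Each clause $C$ gives a vertex $C^+$ of target $1$ and a vertex $C^-$ of target $2$.
\item Each occurrence $s$ of a variable gives two vertices $p_s,q_s$ of target $2$, joined by an edge of weight $2$. All other edges have weight $1$.
\item The occurrences of a given variable are ordered cyclically, and $q_s$ is joined to $p_{s'}$ when $s'$ follows $s$.
\item If $s$ is a positive occurrence in $C$, we join $p_s$ to $C^+$ and $q_s$ to $C^-$. If it is negative, we join $q_s$ to $C^+$ and $p_s$ to $C^-$.
\end{itemize}
An orientation is \emph{good} if the total weight of the edges entering each vertex is its target.

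Consider first the conditions at $p_s$ and $q_s$. They allow two states. In the first one, both edges of weight $1$ leave $p_s$ and both enter $q_s$;
in the second one, all these edges are reversed. The cyclic edges force all occurrences of a variable to be in the same state.
We declare the variable true in the first state. An edge then enters $C^+$ exactly when the corresponding literal is true,
and enters $C^-$ exactly when it is false. So there are $f(w)$ good orientations.

Each clause accounts for $8$ vertices, for a total weight of $15$ and for a total target of $15$.\\

\emph{Third step: packings.} We number the edges $1,\ldots,E$. For $1\leq e\leq E+3$, we put
$$\kappa(e)=e+De^2+D^2e^3,\hspace{1cm}D=3(E+3)^2+1.$$
The sum $\kappa(e)+\kappa(e')+\kappa(e'')$ determines the first three power sums of $e,e',e''$, and so determines the multiset $\{e,e',e''\}$.

Each edge $e$ gives two entries of $\alpha$, namely $7\kappa(e)$ and $7\kappa(e)+d_e$. Each vertex $v$ gives the entry $7\sum_{e\ni v}\kappa(e)+t_v$ of $\beta$.
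We also add to $\alpha$ the three entries $7\kappa(E+1),7\kappa(E+2),7\kappa(E+3)$, and to $\beta$ their sum.
This is a packing problem of odd rank, with polynomially bounded entries.

The residues modulo $7$ of three entries of $\alpha$ add up to at most $6$. So, in a packing, the vertex $v$ receives exactly one entry from each of its three edges,
and the residues of these entries add up to $t_v$. The three additional entries go to the additional box.
Orienting $e$ towards the vertex which receives $7\kappa(e)+d_e$ gives a bijection from packings to good orientations. \end{proof}

\section{Constant terms}

\subsection{Expansions}

Let $\A$ be the ring of homogeneous elements of degree $0$ in $\Z[x_i^{\pm1},(x_i-x_j)^{-1}]$, where $1\leq i\neq j\leq m$. For $\pi\in\Sy_m$, we put
$$\xi_i=x_{\pi(i)},\hspace{1cm}y_s=\frac{\xi_{s+1}}{\xi_s}\hspace{.5cm}(1\leq s<m).$$
Expanding geometric series embeds $\A$ into $\Z[[y_1,\ldots,y_{m-1}]][y_1^{-1},\ldots,y_{m-1}^{-1}]$. The constant term of this expansion is denoted by $\CT_\pi$,
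and we write $\CT$ for $\CT_{Id}$. We say that $i$ \emph{precedes} $j$ in $\pi$ if $\pi^{-1}(i)<\pi^{-1}(j)$.

We shall use the following \emph{product rule}. Take a tree on $[m]$, and for each edge $e=\{i,j\}$ choose one of the two ratios, say $z_e=x_j/x_i$.
The $z_e$'s form a basis of the group of monomials of degree $0$. Hence, if $g_e\in\Z[z^{\pm1},(1-z)^{-1}]$, then $\CT_\pi\left(\prod g_e(z_e)\right)$
is the product of the constant terms of the $g_e$'s. Here $g_e$ is expanded at $0$ if $i$ precedes $j$ in $\pi$, and at $\infty$ otherwise.

For an oriented tree $\tau$ on $[m]$ and for $\pi\in\Sy_m$, we put
$$U_\tau=\prod_{i\rightarrow j}\left(1-\frac{x_j}{x_i}\right)^{-1},\hspace{1cm}U_\pi=\prod_{s=1}^{m-1}\left(1-\frac{x_{\pi(s+1)}}{x_{\pi(s)}}\right)^{-1}.$$

\begin{lemma}\label{tree}
$U_\tau$ is the sum of the $U_\pi$'s such that $i$ precedes $j$ in $\pi$ for each arc $i\rightarrow j$ of $\tau$.
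\end{lemma}

\begin{proof} By induction on $m$, the case $m=1$ being clear. Let $l$ be a leaf of $\tau$, adjacent to $i$, and put $g(a)=x_a/(x_a-x_l)$.
Take an ordering $\pi'$ of the other vertices and insert $l$ into it. This multiplies $U_{\pi'}$ by $g(a)-g(b)$ if $l$ is put between consecutive vertices $a$ and $b$.
The factor is $g(a)$ if $l$ is put last, after $a$, and $1-g(b)$ if $l$ is put first, before $b$.
The sum of these factors over the places after $i$ is $g(i)=(1-x_l/x_i)^{-1}$. Over the places before $i$, it is $1-g(i)=(1-x_i/x_l)^{-1}$.
In both cases, this is the factor of the arc between $i$ and $l$. \end{proof}

\subsection{Dilations}

\begin{prop}\label{dilation}
Let $F=x^u\prod_{i<j}(x_i-x_j)^{-a_{ij}}\in\A$, with $a_{ij}\geq0$, and let $d=\sum a_{ij}$. Let $\Theta\in\Z^m$ have sum $0$.
There is an integer-valued polynomial $q$, of degree $\leq d$, such that
$$q(N)=\CT(x^{N\Theta}F)\mbox{ for all }N>\|u\|+d,\hspace{1cm}q(0)=\sum_{\pi\in\Sy_m}\CT_\pi(F)\:\CT(x^\Theta U_\pi).$$
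\end{prop}

\begin{proof} We first reduce to the case where the pairs $e=\{i,j\}$ with $a_e>0$ form a forest. We number the pairs once and for all.
Suppose there is a cycle, and let $e_0$ be its pair with the largest number. The linear form $x_i-x_j$ of $e_0$ is a signed sum of the forms of the other pairs $e$ of the cycle.
So $F$ is a signed sum of functions of the same kind, with the same $u$ and $d$, in which $a_e$ has decreased by $1$ and $a_{e_0}$ has increased by $1$.
This process terminates, and both formulas are linear in $F$.

We complete the forest into a tree, and put $z_e=x_j/x_i$ for each edge $e=\{i<j\}$. Then
$$F=\prod_e g_e(z_e),\hspace{.7cm}g_e(z)=\frac{z^{u_e}}{(1-z)^{a_e}},\hspace{.7cm}x^\Theta=\prod_e z_e^{\theta_e},$$
for some integers $u_e,\theta_e$, with $|u_e|\leq\|u\|+d$. Let $A_e(n)$ and $B_e(n)$ be the coefficients of $z^n$ in the expansions of $g_e$ at $0$ and at $\infty$.
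We have $A_e(n)=0$ for $n<u_e$, and $B_e(n)=0$ for $n>u_e$. Moreover, $b_e=A_e-B_e$ is a polynomial function on $\Z$:
it is $0$ if $a_e=0$, and the binomial polynomial $\binom{n-u_e+a_e-1}{a_e-1}$ otherwise.

By the product rule, $\CT(x^{N\Theta}F)=\prod_eA_e(-N\theta_e)$. For $N>\|u\|+d$, the factor of index $e$ is
$$q_e(N)=\left\{\begin{array}{ll}
0&\mbox{if }\theta_e>0,\\
A_e(0)&\mbox{if }\theta_e=0,\\
b_e(-N\theta_e)&\mbox{if }\theta_e<0.
\end{array}\right.$$
We take $q=\prod q_e$. In all three cases, $q_e(0)$ is the constant term of the expansion at $0$ of $z^{\theta_e}\overline{g}_e(z)$, where
$$\overline{g}_e(z)=\frac{A_e(0)}{1-z}+\frac{B_e(0)}{1-z^{-1}}=A_e(0)+b_e(0)(z+z^2+\cdots).$$
Hence $q(0)=\CT\left(x^\Theta\prod\overline{g}_e(z_e)\right)$. The product $\prod\overline{g}_e(z_e)$ expands as a sum of terms $U_\tau$, where $\tau$ runs over the orientations of the tree.
By the product rule, the coefficient of $U_\tau$ is $\CT_\pi(F)$ for any $\pi$ compatible with $\tau$.
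Each $\pi$ is compatible with exactly one $\tau$, so lemma \ref{tree} gives $\prod\overline{g}_e(z_e)=\sum_\pi\CT_\pi(F)U_\pi$. \end{proof}

\section{Contingency tables which count packings}

\subsection{The margins}

Let $(\alpha,\beta)$ be a packing problem of rank $m\geq2$. We put $S=\sum\alpha_j$ and $L=S+2m$. We define $m$ row sums by $r_i(N)=NB_i+\rho_i$, where
$$B_i=3L+\beta_i+1\mbox{ for }i<m,\hspace{.7cm}B_m=3L+\beta_m,\hspace{.7cm}\rho_i=7i-4m-3.$$
We define $4m-1$ column sums by
$$c_j(N)=N(L+\alpha_j)\mbox{ for }1\leq j\leq3m,\hspace{1cm}c_{3m+k}(N)=N-k\mbox{ for }1\leq k<m.$$
The sequence $\rho$ is strictly increasing, and it is chosen so that
\begin{equation}\label{rho}
\sum_{i>s}\rho_i=3s(m-s)-\binom{m-s}{2}\hspace{1cm}(0\leq s\leq m).
\end{equation}
Taking $s=0$ shows that $r(N)$ and $c(N)$ have the same sum.

\begin{theo}\label{identity}
There is an integer-valued polynomial $q$, of degree $<4m^2$, such that
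$$q(N)=T(r(N),c(N))\mbox{ for all }N\geq12m^2,\hspace{1cm}q(0)=(-1)^{m-1}Z(\alpha,\beta).$$
\end{theo}

{\bf Example.} For $m=2$, the number of tables is the coefficient of $t^{NB_2+3}$ in
$$\frac{1-t^N}{(1-t)^7}\prod_{j=1}^6\left(1-t^{N(L+\alpha_j)+1}\right).$$
For $I\subseteq[6]$, put $\delta=B_2-\sum_{j\in I}(L+\alpha_j)$. If $\delta<0$, then $I$ does not contribute. If $\delta>0$, it contributes
$$(-1)^{|I|}\left(\binom{N\delta+9-|I|}{6}-\binom{N(\delta-1)+9-|I|}{6}\right),$$
which vanishes at $N=0$. If $\delta=0$, then $|I|=3$, the set $I$ defines a packing, and it contributes $-1$.\\

The rest of this section proves theorem \ref{identity}.

\subsection{A formula for $q(0)$}

For $v\in\Z$ and $i\in[m]$, we put
$$E_{i,v}(x)=x_i^v\prod_{l\neq i}\left(1-\frac{x_l}{x_i}\right)^{-1}.$$
Lagrange interpolation gives
\begin{equation}\label{lagrange}
\sum_{i=1}^mE_{i,v}(x)=h_v(x_1,\ldots,x_m)\hspace{1cm}\mbox{for all }v>-m.
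\end{equation}
In particular, this sum is $0$ for $-m<v<0$.

Write the column sums as $c_j(N)=N\gamma_j+v_j$. Then $h_{c_j(N)}=\sum_ix_i^{N\gamma_j}E_{i,v_j}$, so
$$T(r(N),c(N))=\sum_{g:[4m-1]\rightarrow[m]}\CT\left(x^{N\Theta_g}F_g\right),$$
where
$$x^{\Theta_g}=x^{-B}\prod_jx_{g(j)}^{\gamma_j},\hspace{1cm}F_g=x^{-\rho}\prod_jE_{g(j),v_j}(x).$$
Up to a sign, $F_g$ is as in proposition \ref{dilation}, with $d=(4m-1)(m-1)<4m^2$ and $\|u\|\leq4m^2+d$.
This gives the polynomial $q$, and it remains to compute $q(0)$.

We write the factors $\CT(x^{\Theta_g}U_\pi)$ of proposition \ref{dilation} in new variables $X_1,\ldots,X_m$. For a given $\pi$, we put
$\Xi_i=X_{\pi(i)}$ and $Y_s=\Xi_{s+1}/\Xi_s$. We group the maps $g$ according to the restriction $f$ of $\pi^{-1}\circ g$ to $[3m]$, and we sum over the last $m-1$ values of $g$.
This gives
$$q(0)=\sum_{\pi\in\Sy_m}\;\sum_{f:[3m]\rightarrow[m]}Z_{\pi,f},\hspace{.7cm}
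Z_{\pi,f}=\CT\left(X^{-B}\prod_{j=1}^{3m}\Xi_{f(j)}^{L+\alpha_j}\cdot G_{\pi,f}\cdot U_\pi(X)\right),$$
where
\begin{equation}\label{G}
G_{\pi,f}=\CT_\pi\left(x^{-\rho}\prod_{j=1}^{3m}E_{f(j),0}(\xi)\prod_{k=1}^{m-1}D_k\right),\hspace{.7cm}D_k=\sum_{i=1}^m\Xi_i\,E_{i,-k}(\xi).
\end{equation}
In (\ref{G}), the constant term is taken in $x$, so $G_{\pi,f}$ is a homogeneous polynomial of degree $m-1$ in the $\Xi_i$'s.

From now on, $\pi$ and $f$ are fixed. As the product in (\ref{G}) has degree $0$ in $x$, we can put $\xi_1=1$. Then
\begin{equation}\label{E}
E_{i,v}(\xi)=(-1)^{i-1}\prod_{s<i}y_s^{v+s}\cdot\prod_{l<i}\left(1-\frac{\xi_i}{\xi_l}\right)^{-1}\prod_{l>i}\left(1-\frac{\xi_l}{\xi_i}\right)^{-1},
\end{equation}
and the last two products are power series in $y$ with constant term $1$.

\begin{defi}\textnormal{
An index $s\in\{0,\ldots,m\}$ is \emph{balanced} if $f(j)>s$ for exactly $3(m-s)$ values of $j$. Note that $0$ and $m$ are balanced.
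}\end{defi}

\begin{lemma}\label{order}
Let $s$ be balanced, with $0<s<m$. \begin{enumerate}
\item The exponent of $y_s$ in any monomial of $D_k$ is at least $\min(0,s-k)$. A monomial in which this inequality is strict does not contribute to $G_{\pi,f}$.
\item If $\pi([s])\neq[s]$, then $G_{\pi,f}=0$.
\end{enumerate}\end{lemma}

\begin{proof} We bound from below the exponent of $y_s$ in each factor of (\ref{G}). By (\ref{E}), the bound is $\min(0,s-k)$ for $D_k$, and these bounds add up to $-\binom{m-s}{2}$.
As $s$ is balanced, the bound is $3s(m-s)$ for the product of the $E_{f(j),0}$'s. In $x^{-\rho}$, the exponent is
$$-\sum_{i>s}\rho_{\pi(i)}\geq-\sum_{i>s}\rho_i,$$
and equality holds only if $\pi([s])=[s]$, because $\rho$ is strictly increasing. By (\ref{rho}), the sum of all these bounds is $0$.
So each of them must be attained in a term which contributes to the constant term. \end{proof}

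\subsection{The unbalanced terms}

\begin{lemma}\label{unbalanced}
If some index is not balanced, then $Z_{\pi,f}=0$.
\end{lemma}

\begin{proof} Write $G_{\pi,f}=\Xi_1^{m-1}H(Y_1,\ldots,Y_{m-1})$. The polynomial $H$ has degree $<m$ in each variable, and
$$Z_{\pi,f}=\CT\left(H(Y)\prod_{s=1}^{m-1}\frac{Y_s^{t_s}}{1-Y_s}\right),\hspace{1cm}t_s=\sum_{f(j)>s}(L+\alpha_j)-\sum_{i>s}B_{\pi(i)}.$$
By the product rule, this constant term can be taken one variable $Y_s$ at a time, each factor $(1-Y_s)^{-1}$ being expanded at $0$ or at $\infty$.

If $s$ is not balanced, then $|t_s|\geq L-S-(m-1)>m$. In this case, for either expansion, there is $\varepsilon\in\{0,1,-1\}$ such that the constant term of
$Y^{t_s}p(Y)/(1-Y)$ is $\varepsilon p(1)$ for every polynomial $p$ of degree $<m$. It is therefore enough to prove that $G_{\pi,f}$ vanishes
when we put $Y_s=1$ for all unbalanced $s$.\\

Let $k$ be unbalanced, and let $a<k<b$ be the nearest balanced indices. Our specialization makes $\Xi_{a+1},\ldots,\Xi_b$ equal.
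We apply lemma \ref{order} to the single factor $D_k$, with $s=a$ if $a>0$ and with $s=b$ if $b<m$.
It allows us to keep only the monomials of $D_k$ in which $y_a$ has exponent $a-k<0$ and $y_b$ has exponent $0$, each condition being omitted if its variable does not exist.

By (\ref{E}), the first condition removes the terms of index $i\leq a$, and the second one removes those of index $i>b$.
In a term of index $a<i\leq b$, they replace by $1$ the geometric series of index $l\leq a$ or $l>b$. So we may replace $D_k$ by
$$\frac{(-1)^a}{\xi_1\cdots\xi_a}\sum_{a<i\leq b}\Xi_i\;\xi_i^{a-k}\prod_{\substack{a<l\leq b\\ l\neq i}}\left(1-\frac{\xi_l}{\xi_i}\right)^{-1}.$$
When $\Xi_{a+1}=\cdots=\Xi_b$, this sum is a multiple of the left-hand side of (\ref{lagrange}) for the $b-a$ variables $\xi_{a+1},\ldots,\xi_b$, with $v=a-k$.
As $-(b-a)<a-k<0$, it is zero. \end{proof}

\subsection{The balanced terms}

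Suppose now that all indices are balanced, that is to say that all fibers of $f$ have three elements. By lemma \ref{order}, $G_{\pi,f}=0$ unless $\pi=Id$.

For $\pi=Id$, all the bounds in the proof of that lemma must be attained, so each factor of (\ref{G}) contributes a single monomial in $y$.
For $D_k$, this monomial is $\prod_{s<k}y_s^{s-k}$. By (\ref{E}), it occurs only in the terms $i=k$ and $i=k+1$, with total coefficient $(-1)^{k-1}(X_k-X_{k+1})$.
The factor $E_{f(j),0}$ contributes the sign $(-1)^{f(j)-1}$. Hence
$$G_{Id,f}=(-1)^{3\binom{m}{2}+\binom{m-1}{2}}\prod_{k=1}^{m-1}(X_k-X_{k+1}),\hspace{.7cm}G_{Id,f}\,U_{Id}(X)=(-1)^{m-1}X_1\cdots X_{m-1}.$$
By definition of $B$, we obtain
$$Z_{Id,f}=(-1)^{m-1}\,\CT\left(X^{-\beta}\prod_{j=1}^{3m}X_{f(j)}^{\alpha_j}\right).$$
This is $(-1)^{m-1}$ if $f$ is a packing, and $0$ otherwise. Together with lemma \ref{unbalanced}, this proves theorem \ref{identity}. \hfill$\Box$

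\section{From tables to WN posets}

\subsection{Pairing with products of ladders}

Let $\ell\geq1$. For $1\leq a<b\leq\ell+1$, we consider the linear form and the WN poset
$$x_{a,b}=x_a+x_{a+1}+\cdots+x_{b-1},\hspace{1cm}W_{a,b}=\Lambda_{a-1}\prodh(\bullet\prodg\Lambda_{b-a})\prodh\Lambda_{\ell+1-b}.$$

\begin{lemma}\label{ladders}
Let $P$ be a product, for $\prodg$, of $n_{ab}$ copies of each $W_{a,b}$, and let $J=\sum n_{ab}$. Let $\mu\in\mathbb{N}^\ell$ and
$Q=\Lambda_{\mu_1+J}\prodg\cdots\prodg\Lambda_{\mu_\ell+J}$. Then $\langle P,Q\rangle$ is the coefficient of $x^\mu$ in $\prod x_{a,b}^{n_{ab}}$.
\end{lemma}

\begin{proof} A picture from $P$ to $Q$ defines a map $\varphi:P\longrightarrow[\ell]$, which records the ladder containing the image of each element.
This map is strictly increasing for $\leq_1$, and its fibers have cardinalities $\mu_i+J$.
Conversely, given such a map, each fiber is an antichain for $\leq_1$. As $P$ is plane, it is totally ordered by $\leq_2$. So $\varphi$ comes from exactly one picture.

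In $W_{a,b}$, the three ladders form a chain of $\ell$ elements, whose images under $\varphi$ must be $1,\ldots,\ell$.
The remaining element can be sent to any of $a,\ldots,b-1$. So each copy of $W_{a,b}$ contributes the factor $(x_1\cdots x_\ell)\,x_{a,b}$ to the generating polynomial of these maps. \end{proof}

\subsection{The reduction}

\begin{prop}\label{WN}
Fix $M\geq2$. From $r$ and $c$, one can compute in polynomial time a WN poset $P$ and a product of ladders $Q$ such that $\langle P,Q\rangle\equiv T(r,c)\pmod M$.
\end{prop}

\begin{proof} Let $r$ have $m$ entries and $c$ have $n$ entries, and put $\ell=m+n$ and $S=\sum r_i$. In variables $t_1,\ldots,t_\ell$, with $t_{\ell+1}=0$, consider
$$\Phi=\prod_{i=1}^mt_i^{r_i-1}\prod_{j=1}^nt_{m+j}^{-c_j-1}\prod_{i,j}\left(1-\frac{t_{m+j}}{t_i}\right)^{-1}=\prod_{a<b}(t_a-t_b)^{e_{ab}}.$$
Here $e_{i,m+j}=-1$, $e_{i,\ell+1}=r_i+n-1$, $e_{m+j,\ell+1}=-c_j-1$, and the other exponents are $0$.
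We expand $\Phi$ at $t_1=\infty$, then the coefficients at $t_2=\infty$, and so on. The coefficient of $(t_1\cdots t_\ell)^{-1}$ is $T(r,c)$.

We now put $t_a=x_a+\cdots+x_\ell$, so that $t_a-t_b=x_{a,b}$. The coefficient of $t_a^{-1}$ in an expansion at infinity is invariant under translation of $t_a$,
and $t_a=x_a+t_{a+1}$. Applying this for $a=1,\ldots,\ell$ in turn, we see that $T(r,c)$ is also the coefficient of $(x_1\cdots x_\ell)^{-1}$ in the corresponding expansion of $\prod x_{a,b}^{e_{ab}}$.

Write $x_{a,b}=x_a(1+w_{ab})$. Then $w_{ab}$ is a polynomial without constant term in the ratios $y_s=x_{s+1}/x_s$.
So $T(r,c)$ is the coefficient of $\prod x_i^{-r_i}\prod x_{m+j}^{c_j}$ in the power series $\prod(1+w_{ab})^{e_{ab}}$. This monomial has total degree at most $d=\ell S$ in the $y_s$'s.

Let $N=N(M,d)$. By lemma \ref{binom}, $(1+w_{ab})^N$ is congruent to $1$ modulo $M$, up to terms of degree $>d$.
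So we can add $N$ to every exponent $e_{ab}$ without changing our coefficient modulo $M$. As $N>d\geq S+1$, the new exponents $n_{ab}=e_{ab}+N$ are non-negative.
Hence $T(r,c)$ is congruent to the coefficient of $x^\mu$ in the polynomial $\prod x_{a,b}^{n_{ab}}$, where $\mu_a=N(\ell+1-a)-1$.
We conclude with lemma \ref{ladders}. The cardinalities of $P$ and $Q$ are polynomial in $\ell$, $S$ and $N$. \end{proof}

\section{Universality of the pairing}

\begin{theo}\label{main}
For every $M\geq2$, each of the following functions is universal modulo $M$, integers being written in unary: \begin{enumerate}
\item The number $T(r,c)$ of contingency tables, that is to say the pairing on products of the double posets $C_k$.
\item The pairing $\langle P,Q\rangle$ on WN posets, even if $Q$ is a product of ladders.
\item The Kostka number $K_{\lambda,\kappa}$, even if $\lambda$ is a rectangle.
\item The Littlewood--Richardson coefficient $c^\nu_{\lambda,\mu}$, even if $\lambda$ is a rectangle.
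\end{enumerate}\end{theo}

\begin{proof} Let $f\in\SP$ and let $w$ be a word. Proposition \ref{packing} gives a packing problem of odd rank $m$, with $Z(\alpha,\beta)=f(w)$.
Let $q$ be the polynomial of theorem \ref{identity}, and let $N=N(M,12m^2)$. By lemma \ref{binom},
$$T(r(N),c(N))=q(N)\equiv q(0)=f(w)\pmod M.$$
The number $N$ and the entries of $\alpha$ and $\beta$ are polynomially bounded in the length of $w$, so the margins can be written in unary in polynomial time.
This proves the first point. The other ones follow from it, by propositions \ref{WN} and \ref{classical}. \end{proof}\\

Recall that $\mathsf{Mod}_M\mathsf{P}$ is the class of languages $\{w\mid f(w)\not\equiv0\bmod M\}$ with $f\in\SP$, and that $\oplus\mathsf{P}=\mathsf{Mod}_2\mathsf{P}$.

\begin{cor} \begin{enumerate}
\item For each of the four functions of theorem \ref{main}, deciding whether its value is non-zero modulo $M$ is $\mathsf{Mod}_M\mathsf{P}$-complete under many-one reductions.
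\item Let $K$ be a field of characteristic $p>0$. Deciding whether two double posets have a non-zero pairing in $K$ is $\mathsf{Mod}_p\mathsf{P}$-complete.
This remains true for plane posets and for WN posets.
\item Deciding whether a Littlewood--Richardson coefficient is odd is $\oplus\mathsf{P}$-complete. It cannot be done in polynomial time unless $\mathsf{NP}=\mathsf{RP}$.
\end{enumerate}\end{cor}

\begin{proof} Pictures, tables, semistandard tableaux and Littlewood--Richardson tableaux have polynomial size in unary, and they can be recognized in polynomial time.
So all these functions belong to $\SP$, and theorem \ref{main} gives completeness. The last assertion follows from the theorem of Valiant and Vazirani \cite{VV}:
if formulas with a unique solution can be distinguished in polynomial time from unsatisfiable ones, then $\mathsf{NP}=\mathsf{RP}$. \end{proof}\\

{\bf Remarks.} \begin{enumerate}
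\item By \cite[section 5.1]{Foissy}, the map $P\longmapsto\sum_Q\langle P,Q\rangle Q$ is the isomorphism between the two structures of free $2$-$As$ algebra carried by WN posets.
So the coefficients of this isomorphism are universal modulo every $M$, although it is invertible over every field.
\item By the remark following lemma \ref{binom}, all our reductions remain polynomial if $M$ is a prime power given in unary with the input.
Chinese remaindering then shows that the exact pairing of WN posets is $\SP$-hard under Turing reductions, which covers characteristic zero.
\item We do not settle the case where both $P$ and $Q$ are plane forests, that is to say the pairing of the non-commutative Connes--Kreimer algebra modulo a fixed integer.
For two products of ladders, it counts $0$--$1$ matrices with given margins. Our argument relies on the denominators in (\ref{lagrange}), and it does not apply to this case.
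\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AB} S.~Arora and B.~Barak, \emph{Computational complexity: a modern approach}, Cambridge University Press, 2009.

\bibitem{BV} W.~Baldoni and M.~Vergne, \emph{Kostant partitions functions and flow polytopes}, Transform. Groups \textbf{13} (2008), 447--469.

\bibitem{Brion} M.~Brion, \emph{Points entiers dans les poly\`edres convexes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{21} (1988), 653--663.

\bibitem{DKM} M.~Dyer, R.~Kannan and J.~Mount, \emph{Sampling contingency tables}, Random Structures Algorithms \textbf{10} (1997), 487--506.

\bibitem{Foissy} L.~Foissy, \emph{Algebraic structures on double and plane posets}, J. Algebraic Combin. \textbf{37} (2013), 39--66.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson, \emph{Computers and intractability}, Freeman, 1979.

\bibitem{Greene} C.~Greene, \emph{A rational-function identity related to the Murnaghan--Nakayama formula for the characters of $S_n$}, J. Algebraic Combin. \textbf{1} (1992), 235--255.

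\bibitem{GIP} \'A.~Guti\'errez, C.~Ikenmeyer and G.~Panova, \emph{Counting in logarithmic space}, arXiv:2607.15881.

\bibitem{IPP} C.~Ikenmeyer, I.~Pak and G.~Panova, \emph{Positivity of the symmetric group characters is as hard as the polynomial time hierarchy}, arXiv:2207.05423.

\bibitem{KT} A.~Knutson and T.~Tao, \emph{The honeycomb model of $GL_n(\mathbb{C})$ tensor products I}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

\bibitem{MR} C.~Malvenuto and C.~Reutenauer, \emph{A self paired Hopf algebra on double posets and a Littlewood--Richardson rule}, J. Combin. Theory Ser. A \textbf{118} (2011), 1322--1333.

\bibitem{MNS} K.~Mulmuley, H.~Narayanan and M.~Sohoni, \emph{Geometric complexity theory III: on deciding nonvanishing of a Littlewood--Richardson coefficient}, J. Algebraic Combin. \textbf{36} (2012), 103--110.

\bibitem{Nar} H.~Narayanan, \emph{On the complexity of computing Kostka numbers and Littlewood--Richardson coefficients}, J. Algebraic Combin. \textbf{24} (2006), 347--354.

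\bibitem{Panova} G.~Panova, \emph{Computational complexity in algebraic combinatorics}, arXiv:2306.17511.

\bibitem{Stanley} R.~P. Stanley, \emph{Enumerative combinatorics. Vol. 2}, Cambridge University Press, 1999.

\bibitem{Valiant} L.~G. Valiant, \emph{The complexity of computing the permanent}, Theoret. Comput. Sci. \textbf{8} (1979), 189--201.

\bibitem{VV} L.~G. Valiant and V.~V. Vazirani, \emph{NP is as easy as detecting unique solutions}, Theoret. Comput. Sci. \textbf{47} (1986), 85--93.

\bibitem{Zel} A.~V. Zelevinsky, \emph{A generalization of the Littlewood--Richardson rule and the Robinson--Schensted--Knuth correspondence}, J. Algebra \textbf{69} (1981), 82--94.

\bibitem{Sandwich} \emph{A Schubert sandwich: $\#\mathrm{P}$-hardness and conditional completeness}, preprint, arXiv:2612.11453.

\bibitem{Forests} \emph{Two-row Kronecker coefficients via Gaussian forests}, preprint, arXiv:2612.11653.

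\end{thebibliography}

\end{document}
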